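\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dd}{{\rm d}}
\newcommand{\Te}{T_{\rm eff}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Exact soliton content and non-thermal coherence of two\\
tunnel-coupled Bose gases after coherent splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the splitting of a one-dimensional Bose gas into two tunnel-coupled gases,
in the classical field limit and with the full cosine potential. In the harmonic
approximation this quench leads to a thermal state, at a temperature $\Te$ that does
not depend on the tunneling. We obtain the conserved distribution of kinks and
breathers in closed form for every tunneling strength, and we find that it is not
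thermal. It contains a finite density of breathers at rest, and the kink density is
$\rho/[16K^2I_0^2(M/2\Te)]$, where $\rho$ is the atomic density, $K$ the Luttinger
parameter and $M$ the kink energy. From this solution we derive the long-time average
of the coherence factor. It agrees with the thermal value to first order at strong
tunneling. At weak tunneling it exceeds that value by an explicit factor, close to $2.58$.
\end{abstract}

\section{Introduction}

An isolated integrable system is expected to relax to a generalized Gibbs ensemble,
which remembers an extensive number of conserved quantities. In practice a single
temperature often accounts for the measurements, and it is important to know when
this simplification fails. Coherently split one-dimensional Bose gases are a good
place to ask the question, since both a thermal-looking steady
state~\cite{Gring,Kitagawa} and a generalized ensemble~\cite{Langen} have been
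observed in them. If the barrier between the two gases is finite, their relative phase
is described by the sine-Gordon model~\cite{Gritsev,Schweigler}.

The splitting with a finite barrier was analyzed by Foini and Giamarchi~\cite{FG},
who expanded the cosine to second order. They found long-range phase coherence and a
steady state that is thermal to very good accuracy, with the temperature $\Te$ of the
uncoupled gases. The expansion discards the solitons, and it is controlled only if
$\Te$ is much smaller than the kink energy.

Related quenches have been studied beyond this approximation with truncated Wigner and
truncated space simulations~\cite{DallaTorre,Horvath,Fitos}, with a self-consistent
harmonic scheme~\cite{Nieuwkerk}, and with expansions at low density of
excitations~\cite{BSE,Cubero}. The thermodynamics and the generalized hydrodynamics
of the classical model are also known~\cite{Koch,Bastianello}. To apply them to a
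quench one needs the distribution of excitations in the initial state, which can be
extracted from the classical transfer matrix, as was done for a single Bose gas
in~\cite{DelVecchio}. For the split state this leads to a Zakharov--Shabat problem with
a \emph{real} white-noise potential. Kazakopoulos and Moustakas~\cite{KM} solved the
case of circularly symmetric complex noise. For real noise they obtained the Lyapunov
exponent on the imaginary axis and as an expansion far from it, and noted that a full
solution was not available. Their results do not determine the soliton densities.

Here we solve the real-noise problem in the whole complex plane. This gives our main
result, the distribution of kinks and breathers produced by the splitting at arbitrary
tunneling, Eqs.~(\ref{gamma}) and (\ref{nB})--(\ref{nK}). We then use it to show that the
measurable coherence does not take its thermal value, Eq.~(\ref{ratio}). Once the classical
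field limit is taken, we make no further approximation and no assumption of local equilibrium.

Sections~\ref{S2} and~\ref{S3} introduce the model and the initial state.
Section~\ref{S4} solves the spectral problem. Section~\ref{S5} treats the coherence at
long times, and Section~\ref{S6} compares the results with thermal equilibrium.
Sections~\ref{S7} and~\ref{S8} contain the discussion and the conclusions. The longer
derivations are in the appendices.

\section{Theoretical setting}\label{S2}

With the conventions of~\cite{FG}, the relative phase $\theta_A$ and its conjugate
density $n_A$ have the Hamiltonian
\begin{equation}
H=\frac{\hbar u}{2}\int\dd x\Big[\frac K\pi(\nabla\theta_A)^2+\frac\pi K n_A^2\Big]
+\frac{t_\perp}{\pi}\int\dd x\,(1-\cos\theta_A).
\end{equation}
Here $u$ is the sound velocity and $t_\perp=\hbar J\rho$ is the tunnel coupling. The gap is
$m=\sqrt{\hbar u t_\perp/K}$ and the kink energy is $M=8Km/\pi$. The temperature found
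in~\cite{Kitagawa,FG} is $\Te=\pi\hbar u\rho/4K$. We measure lengths in units of
$\ell$ and times in units of $\ell/u$, and define a dimensionless coupling $q$:
\begin{equation}
\ell=\frac{16K^2}{\pi^2\rho},\qquad q=\frac{m\ell}{\hbar u}=\frac{M}{2\Te}.
\end{equation}
Writing $\phi$ for the relative phase in these units, we have
\begin{equation}\label{SG}
\frac H{\Te}=\frac14\int\dd x\Big[\frac{\phi_t^2+\phi_x^2}{2}+q^2(1-\cos\phi)\Big],
\qquad \phi_{tt}-\phi_{xx}+q^2\sin\phi=0 .
\end{equation}
We work in the weakly interacting limit $K\to\infty$ at fixed $q$. Then $m/\Te=\pi q/4K$
vanishes, the relevant modes are highly occupied, and we treat $\phi$ as a classical
field. The nonlinearity remains of order one. For the parameters of~\cite{FG},
$J=8$ and $20\,{\rm s}^{-1}$ correspond to $q\simeq3$ and $4.7$.

The equation of motion is the compatibility condition of the Lax pair~\cite{FT}
\begin{equation}\label{Lax}
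\begin{aligned}
\partial_x\psi&=\tfrac i4\big[\phi_t\sigma_3-q(\lambda\bm e_+-\lambda^{-1}\bm e_-)\cdot\bm\sigma\big]\psi,\\
\partial_t\psi&=\tfrac i4\big[\phi_x\sigma_3-q(\lambda\bm e_++\lambda^{-1}\bm e_-)\cdot\bm\sigma\big]\psi,
\end{aligned}
\end{equation}
where $\bm\sigma$ are the Pauli matrices and $\bm e_\pm=(\cos\frac\phi2,\pm\sin\frac\phi2,0)$.
We write $\lambda=e^{\tau+i\alpha}$, with $(\tau,\alpha)$ in the strip $\mathbb R\times(0,\pi)$.
The eigenvalues of the first equation are conserved. An eigenvalue with $\alpha=\pi/2$
represents a kink or an antikink of speed $|\tanh\tau|$. A pair $(\tau,\alpha)$,
$(\tau,\pi-\alpha)$ represents a breather of that speed and of rest energy $2M\sin\alpha$.

\section{Initial state}\label{S3}

The split state of~\cite{Kitagawa,FG} is Gaussian, with
$\langle n_A(x)n_A(x')\rangle=\frac\rho2\delta(x-x')$ and
$\langle\theta_A(x)\theta_A(x')\rangle=\frac1{2\rho}\delta(x-x')$.
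The delta functions have the width of the healing length $\xi_h=2K/\pi\rho$. Both
$\xi_h/\ell$ and the local variance of the phase are of order $1/K$. In our limit the
initial condition is therefore
\begin{equation}\label{init}
\phi(x,0)=0,\qquad \langle\phi_t(x,0)\phi_t(x',0)\rangle=8\,\delta(x-x'),
\end{equation}
with $\phi_t(x,0)$ a centered Gaussian white noise. All the results below concern the
model (\ref{SG}), (\ref{init}), whose only parameter is $q>0$.
Appendix~\ref{AB} explains how (\ref{SG}) and (\ref{Lax}) are defined for such data.

\section{Nonlinear eigenmodes}\label{S4}

\subsection{Lyapunov exponent}

At $t=0$ the spatial Lax equation becomes
\begin{equation}\label{ZS}
\partial_x\psi=\Big[\frac i4\phi_t\sigma_3-\frac i2\kappa\sigma_1\Big]\psi,
\qquad \kappa=q\sinh(\tau+i\alpha).
\end{equation}
We set $r=|\kappa|$, $\eta=\Im\kappa=q\cosh\tau\sin\alpha$ and
$a=\arcsin(\eta/r)\in(0,\pi/2]$. Let $\mathcal T_L$ be the transfer matrix of (\ref{ZS})
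over a length $L$, and $\gamma=\lim L^{-1}\log\|\mathcal T_L\|$ its Lyapunov exponent.
We now show that, for all $\eta>0$,
\begin{equation}\label{gamma}
\boxed{\ \gamma=\frac r4\,\frac{\partial\log Z}{\partial r}\bigg|_a,\qquad
Z=\int_{-a}^{a}\dd s\;I_0\Big(2r\sqrt{\sin^2a-\sin^2s}\Big).\ }
\end{equation}
Here and below $I_n$, $K_n$, $J_n$ and $Y_n$ are Bessel functions.

Complex conjugation of (\ref{ZS}), together with $\phi_t\to-\phi_t$, gives
$\gamma(-\bar\kappa)=\gamma(\kappa)$. We can thus take $\kappa=re^{ia}$, and we first
assume $a<\pi/2$. Put $\psi_1/\psi_2=e^{y+i\chi}$ and $\zeta(y)=\cos(a-iy)$.
Equation~(\ref{ZS}) gives $\partial_x(y+i\chi)=\frac i2\phi_t+i\kappa\sinh(y+i\chi)$ and
$\partial_x\log(\psi_1\psi_2)=-i\kappa\cosh(y+i\chi)$. In real form,
\begin{equation}\label{Ric}
\partial_xy=-r\Im(\zeta e^{i\chi}),\quad
\partial_x\chi=\frac{\phi_t}2+r\Re(\zeta'e^{i\chi}),\quad
\partial_x\log|\psi_1\psi_2|=r\Im(\zeta'e^{i\chi}).
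\end{equation}

The key step is to use the argument of $\zeta$ as a coordinate. Write $\zeta=Re^{is}$.
Then $\dd s/\dd y=\sin a\cos a/R^2$, and $s$ increases from $-a$ to $a$. The identity
$\cosh^2y-\sinh^2y=1$ reads $R^2(\cos^2s/\cos^2a-\sin^2s/\sin^2a)=1$, so that
\begin{equation}
A(s)\equiv\frac{r\sin2a}{R}=2r\sqrt{\sin^2a-\sin^2s},\qquad
r\zeta'=\tfrac12(iA-\partial_sA)\,e^{is}.
\end{equation}
In terms of $\omega=\chi+s$ and $S(\omega,s)=A(s)\cos\omega$, Eqs.~(\ref{Ric}) become
\begin{gather}
\partial_x\omega=\Big(\frac{\phi_t}2+\partial_\omega S\Big)-\frac12\partial_sS,\qquad
\partial_xs=\frac12\partial_\omega S,\label{Lang}\\
\partial_x\log|\psi_1\psi_2|=\tfrac12\,(S-\partial_sA\,\sin\omega).\label{grow}
\end{gather}
The noise $\phi_t/2$ has covariance $2\delta(x-x')$. The bracket in (\ref{Lang}) is thus a
Langevin dynamics for $\omega$ with equilibrium weight $e^S$. The other two terms form a
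Hamiltonian flow, which conserves both $S$ and $\dd\omega\,\dd s$. Hence
\begin{equation}\label{stat}
\dd P=\frac{1}{2\pi Z}\,e^{A(s)\cos\omega}\,\dd\omega\,\dd s
\end{equation}
is a stationary distribution. There are no boundary terms at $y=\pm\infty$. Indeed, since
$R^2=\cos^2a+\sinh^2y$, both $S$ and $\dd\omega\,\dd s$ are smooth on the Riemann sphere of
$\psi_1/\psi_2$.

Draw the direction of $\psi(0)$ from $P$, independently of the noise. As $P$ has no atoms,
this direction is almost surely not the contracting one, and $\|\psi\|$ grows at the rate
$\gamma$. The difference $2\log\|\psi\|-\log|\psi_1\psi_2|=\log(2\cosh y)$ is stationary with
finite mean. Therefore $2\gamma$ is the average of (\ref{grow}) in $P$. Its second term is
integrable and odd in $\omega$, which leaves
$\gamma=\frac14\langle S\rangle_P=\frac14r\partial_r\log Z$.
Finally, $\gamma$ is subharmonic in $\kappa$~\cite{CS}, so it equals the limit of its averages
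over small discs. Since the right-hand side of (\ref{gamma}) is continuous, the formula
extends to $a=\pi/2$.

On the imaginary axis $Z=\pi I_0^2(\eta)$ and $\gamma=\eta I_1(\eta)/2I_0(\eta)$. For
$\Re\kappa\to\infty$ one finds $4\gamma\to2\eta\coth2\eta-1$. These two limits agree with~\cite{KM}.

\subsection{Densities of kinks and breathers}

Restrict the noise to a segment of length $L$ and let $L\to\infty$. The number of eigenvalues
per unit length and per unit area of the $\kappa$ plane is then given by the Thouless formula
$\nu=\Delta\gamma/2\pi$~\cite{Thouless,KM}. To evaluate it we use the identity, derived in
Appendix~\ref{AA},
\begin{equation}\label{cross}
Z=\pi|J_0(\kappa)|^2\,\Im f(\kappa),\qquad f=Y_0/J_0,\qquad \Re\kappa\ge0 .
\end{equation}
The Bessel Wronskian gives $f'=2/(\pi\kappa J_0^2)$. Off the imaginary axis we obtain
$\Delta\log Z=-|f'|^2/(\Im f)^2=-4/(rZ)^2$. Since $r^2\Delta$ commutes with $r\partial_r$,
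it follows that $\Delta\gamma=8\gamma/(rZ)^2$.

On the axis $\gamma$ has a cusp. At $a=\pi/2$ only the limits of integration in (\ref{gamma})
contribute to $\partial_aZ$, so $\partial_aZ=2$ and $\partial_a\log Z=2/(\pi I_0^2)$. The
derivative of $\gamma$ away from the axis, on either side, is
$-\eta^{-1}\partial_a\gamma=I_1/(\pi I_0^3)$. Altogether
\begin{equation}\label{nu}
\nu(\kappa)=\frac{4\gamma}{\pi|\kappa|^2Z^2}+\frac{I_1(\eta)}{\pi^2I_0^3(\eta)}\,\delta(\Re\kappa).
\end{equation}

Each $\kappa$ corresponds to the two points $(\tau,\alpha)$ and $(-\tau,\pi-\alpha)$ of the strip.
The first term of (\ref{nu}) thus describes moving breathers, with density
\begin{equation}\label{nB}
\rho_B(\tau,\alpha)=\frac{4\gamma}{\pi Z^2}\,|\coth(\tau+i\alpha)|^2,\qquad 0<\alpha<\pi/2 .
\end{equation}
The second term describes breathers at rest for $\eta=q\sin\alpha<q$, and kinks or antikinks for
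$\eta=q\cosh\tau>q$. Their densities are
\begin{equation}
\rho_0(\alpha)=\frac{q\cos\alpha}{\pi^2}\,\frac{I_1(q\sin\alpha)}{I_0^3(q\sin\alpha)},\qquad
\rho_{\rm kink}(\tau)=\frac{q|\sinh\tau|}{\pi^2}\,\frac{I_1(q\cosh\tau)}{I_0^3(q\cosh\tau)} .
\end{equation}
As for any thermodynamic density, eigenvalues that approach the axis as $L\to\infty$ are counted
as lying on it. Because $I_1/I_0^3=-\frac12(I_0^{-2})'$, the totals are explicit. In physical units,
\begin{equation}\label{nK}
\boxed{\ n_{\rm kink}=\frac{\rho}{16K^2}\,\frac1{I_0^2(q)},\qquad
n_0=\frac{\rho}{32K^2}\Big[1-\frac1{I_0^2(q)}\Big],\ }
\end{equation}
where $n_{\rm kink}$ counts kinks and antikinks together. Since the eigenvalues are conserved,
these densities hold at all times.

\section{Dynamics of the relative phase}\label{S5}

The observable of~\cite{FG} is $C(x,t)=\langle e^{i[\phi(x,t)-\phi(0,t)]}\rangle$. For $|x|>2t$ the
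two phases depend on disjoint portions of the noise, so $C(x,t)=\langle\cos\phi(t)\rangle^2$.
The plateau of $C$ is thus fixed by the coherence factor, whose long-time average we denote by
\begin{equation}\label{Cdef}
\Cb=\lim_{t\to\infty}\frac1t\int_0^t\dd t'\,\langle\cos\phi(x,t')\rangle .
\end{equation}
We show in Appendix~\ref{AB} that this limit exists and equals
\begin{equation}\label{var}
\Cb=\frac{4}{\pi q^2}\min_V\E[V],\qquad
\E[V]=\int_{-\infty}^\infty\!\dd\tau\int_0^\pi\!\dd\alpha\;\gamma^2\,|\nabla V|^2 ,
\end{equation}
with $\gamma$ given by (\ref{gamma}). The minimum is over bounded functions such that
$\gamma(V\mp1)\to0$ uniformly as $\tau\to\pm\infty$. In other words, $\Cb$ is proportional to
the conductance of a strip with local conductivity $\gamma^2$.

The minimizer $X$ solves $\Delta(\gamma X)=X\Delta\gamma$. This is the differential form of the
known equation for the effective velocity of a soliton gas~\cite{EK,ET,Koch}, the velocity being
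$-X$. We derive it for the state (\ref{init}) so that relaxation to a generalized ensemble need not
be assumed.

Every trial function gives an upper bound on $\Cb$. For lower bounds, let $\bm j$ be a
divergence-free current with unit flux along the strip and no flux through its edges. Then
$\int\bm j\cdot\nabla X=2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{Thomson}
\E[X]\ge4\Big/\!\int|\bm j|^2\gamma^{-2}.
\end{equation}
Optimizing over $V=V(\tau)$ and over currents parallel to the edges, we get for every $q$
\begin{equation}
\int_0^\pi\frac{\dd\alpha}{\int\gamma^{-2}\dd\tau}\ \le\ \frac{\pi q^2}{16}\,\Cb\ \le\
\Big[\int_{-\infty}^\infty\frac{\dd\tau}{\int\gamma^2\dd\alpha}\Big]^{-1}.
\end{equation}

\subsection{Strong tunneling}

The estimates (\ref{est}) of Appendix~\ref{AA} imply, uniformly for $\eta>0$, that
$\gamma^2=(\eta^2-\eta)/4+O(1)$ and $\gamma^{-2}=4\eta^{-2}+4\eta^{-3}+O(\eta^{-4})$.
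Choose $V=\tanh\tau$, and a current along $\tau$ of magnitude $\frac2\pi\sin^2\alpha$. Then
\begin{equation}
\E[V]=\frac{\pi q^2}4\Big[1-\frac1q+O(q^{-2})\Big],\qquad
\int\frac{|\bm j|^2}{\gamma^2}=\frac{16}{\pi q^2}\Big[1+\frac1q+O(q^{-2})\Big].
\end{equation}
The upper and lower bounds coincide to this order, so
\begin{equation}\label{strong}
\Cb=1-\frac1q+O(q^{-2}),\qquad q\to\infty .
\end{equation}

\subsection{Weak tunneling}

For $q\to0$ the minimization can be carried out by the Wiener--Hopf method
(Appendix~\ref{AC}). The result is
\begin{equation}\label{weak}
\Cb=b\,q^2+o(q^2),\qquad b=\prod_{n=1}^\infty\frac{n+2}{n}\,\frac{x_n-\pi}{x_n+\pi}\simeq0.323,
\end{equation}
where $x_n=4.4934,\ 7.7253,\ 10.9041,\dots$ are the positive roots of $\tan x=x$.
If $x_n$ is replaced by $(n+c)\pi$, the product telescopes to $c(c+1)/2$. Since
$0.43<x_n/\pi-n<0.5$, this gives the elementary bounds $0.307<b<0.375$.

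\section{Comparison with the thermal state}\label{S6}

In our limit the plateau computed in~\cite{FG} is $e^{-2/q}$, which corresponds to
$\Cb=e^{-1/q}$. This agrees with (\ref{strong}), and it fails at small $q$, as expected for a
harmonic expansion. A sharper question is whether the steady state is the Gibbs state of the
\emph{full} Hamiltonian at $\Te$. Three facts show that it is not.

First, the Gibbs root densities~\cite{Koch} have no atom in rapidity at any temperature. The split
state has a density $n_0>0$ of breathers at rest for every $q>0$.

Second, the kinks are too few at strong tunneling. For $M\gg T$ their equilibrium density is
$\sqrt{8M/\pi T}\,(m/\hbar u)\,e^{-M/T}$ to leading order~\cite{Currie}. At $\Te$ and in our units
this is $4\pi^{-1/2}q^{3/2}e^{-2q}$, while (\ref{nK}) gives $1/[\pi I_0(q)]^2\simeq(2q/\pi)e^{-2q}$. Hence
\begin{equation}\label{kratio}
\frac{n_{\rm kink}}{n^{\rm th}_{\rm kink}}\simeq\frac1{2\sqrt{\pi q}}=\sqrt{\frac{\Te}{2\pi M}},\qquad q\to\infty .
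\end{equation}

Third, the coherence is too large at weak tunneling. By (\ref{SG}), the thermal distribution of
$\phi(x)$ is the square of the ground state of the transfer operator
$-2\partial_\phi^2+\frac{q^2}4(1-\cos\phi)$~\cite{Currie}. For large $q$ this gives
$\langle\cos\phi\rangle_{\rm th}=1-1/q+O(q^{-2})$, as in (\ref{strong}). For small $q$ the ground
state is $1+\frac{q^2}8\cos\phi+O(q^4)$, so $\langle\cos\phi\rangle_{\rm th}\simeq q^2/8$. Therefore
\begin{equation}\label{ratio}
\boxed{\ \lim_{q\to0}\frac{\Cb}{\langle\cos\phi\rangle_{\rm th}}=8b\simeq2.58 .\ }
\end{equation}

\section{Discussions}\label{S7}

The temperature of~\cite{FG} keeps a definite role beyond the harmonic approximation. It gives the
leading loss of coherence at strong tunneling, and also the activation factor $e^{-M/\Te}$ of the
kinks. The latter has a simple interpretation: the initial momenta are distributed as at
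temperature $2\Te$, and a kink--antikink pair costs $2M$. The prefactor in (\ref{kratio}) and the
velocity distribution are not thermal. In particular $\rho_{\rm kink}$ vanishes at zero velocity,
where the low-temperature Gibbs distribution is largest.

Equation~(\ref{ratio}) matters for thermometry. If the tunnel coupling is inferred from the
stationary coherence with the equilibrium formula at $\Te$, it is overestimated by the factor
$8b$ at weak tunneling, because $q^2\propto J$.

The solution of Section~\ref{S4} extends to a splitting with a uniform phase $\phi_0$ and a mean
imbalance $\langle\phi_t\rangle=2\mu$. A constant diagonal change of basis brings the Lax equation
to the form (\ref{ZS}), with $\kappa^2=q^2[\sinh^2(\tau+i\alpha)+\sin^2(\phi_0/2)]$. The imbalance
replaces $S$ by $S-2\mu s$ in (\ref{Lang}) and leaves (\ref{grow}) unchanged. Thus (\ref{gamma})
holds with an extra factor $e^{-2\mu s}$ in the integrand. We have established (\ref{var}) only
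for $\phi_0=\mu=0$. We also note that (\ref{Ric}) is the complex Langevin process of the $U(1)$
one-link model. Salcedo found its stationary distribution for imaginary
coupling~\cite{Salcedo,Scherzer}, that is for real $\kappa$, and (\ref{stat}) gives it for
generic complex coupling.

The analysis has limits. We have taken the classical field description as our starting point and
have not estimated the corrections in $1/K$. For the coherence we obtain the time average, with no
rate of convergence, and the limit $t\to\infty$ is taken before $q\to0$. Finally, we have left out
the symmetric modes and the trap, which is known to affect the dynamics at late times~\cite{Fitos}.

\section{Conclusions}\label{S8}

We have obtained in closed form the kinks and breathers created by the coherent splitting of a weakly
interacting Bose gas, for any value of the residual tunneling. The thermal picture of the harmonic
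theory is recovered for the coherence at strong tunneling, but the soliton distribution is not
thermal at any tunneling strength. At weak tunneling the difference appears in the coherence factor
itself, which is accessible to interference measurements.

\appendix

\section{Properties of the Lyapunov exponent}\label{AA}

\paragraph{Bessel form.}
Treat $k_1=\kappa$ and $k_2=\bar\kappa$ as independent variables, and let
$W=J_0\big(\sqrt{k_1^2+k_2^2-2k_1k_2\cos\beta}\big)$. With $\beta=2s$, Eq.~(\ref{gamma}) reads
$Z=\int_0^{\beta_0}W\dd\beta$, where $\beta_0=2a=-i\log(k_1/k_2)$. Put $D=k_1\partial_{k_1}$.
The function $W$ obeys the Helmholtz equation $(D^2+k_1^2+\partial_\beta^2)W=0$. Moreover $W=1$ at
$\beta=\beta_0$, and differentiating this identity gives $(D-i\partial_\beta)W=0$ there. Therefore
\begin{equation}
DZ=\int_0^{\beta_0}DW\,\dd\beta-i,\qquad
(D^2+k_1^2)Z=-(\partial_\beta W+iDW)\big|_{\beta_0}=0 .
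\end{equation}
So $Z$ solves Bessel's equation in $k_1$, with $Z=0$ and $DZ=-i$ at $k_1=k_2$. This fixes
$Z=\frac{\pi}{2i}[J_0(k_2)Y_0(k_1)-Y_0(k_2)J_0(k_1)]$, which is (\ref{cross}).

\paragraph{Uniform estimates.}
The substitution $r\sin s=\eta\sin\beta$ gives $A=2\eta\cos\beta$ and
\begin{equation}
4\gamma=\frac{\int AI_1(A)\,w\,\dd\beta}{\int I_0(A)\,w\,\dd\beta},\qquad
w=\frac{r\cos\beta}{\sqrt{r^2-\eta^2\sin^2\beta}},\qquad|\beta|<\frac\pi2 .
\end{equation}
The weight satisfies $\cos\beta\le w\le1$ for every $r$. For large $\eta$, Laplace's method gives
the mean value $2\eta-\frac12+O(1/\eta)$ for $A$, while $AI_1/I_0=A-\frac12+O(1/(1+A))$. For small
$\eta$ we expand the Bessel functions. Uniformly in $\Re\kappa$ we obtain
\begin{equation}\label{est}
\gamma=\frac\eta2-\frac14+O(\eta^{-1})\quad(\eta\ge1),\qquad
\gamma=\frac{r^2}4F_2(a)\,[1+O(\eta^2)]\quad(\eta\le1),\qquad
\gamma\asymp\frac{\eta^2}{1+\eta}.
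\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants, and
\begin{equation}
F_p(a)=\frac{\sin pa}{pa}-\cos pa .
\end{equation}

\section{Computation of the long-time coherence}\label{AB}

We follow the growth of the solutions of (\ref{Lax}) in space and time. The subharmonicity of such
growth rates is a classical tool~\cite{CS}. For the Toda lattice, effective velocities and
hydrodynamics were derived from the random Lax operator in~\cite{Aggarwal,AN}. We use three standard facts.
\begin{itemize}
\item[(i)] For fixed $\lambda$ with $\gamma>0$, Eq.~(\ref{ZS}) almost surely has two solutions with
$\log\|\psi_\pm(x)\|=\pm\gamma x+o(|x|)$ as $|x|\to\infty$. Their directions are stationary
in $x$~\cite{Oseledets}.
\item[(ii)] A locally uniformly bounded sequence of subharmonic functions has a subsequence that converges, in
$L^1_{\rm loc}$ and almost everywhere, to a subharmonic function~\cite{Hormander}.
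\item[(iii)] If $u_1$ and $u_2$ are bounded and subharmonic, the measures $\Delta\max(u_1,u_2)$ and
$\Delta u_1$ coincide on the set $\{u_1>u_2\}$~\cite{BT}.
\end{itemize}

\paragraph{Definition of the dynamics.}
Write $\phi_t(x,0)=\sqrt8\,B'(x)$, with $B$ a Brownian motion. The field is the unique continuous
solution of $\phi=\sqrt2\,[B(x+t)-B(x-t)]-\frac{q^2}2\iint\sin\phi$, where the integral is over the
backward light cone. It depends continuously on $B$. Along a light ray, or along the line $t=0$, the
$\sigma_3$ term of (\ref{Lax}) is a total derivative and is removed by a diagonal unitary
transformation. The remaining coefficients are bounded and continuous. Transport along these lines is
therefore well defined, and its path independence follows by smoothing $B$. With
$\bm n=\psi^\dagger\bm\sigma\psi/\|\psi\|^2$, Eq.~(\ref{Lax}) gives
\begin{equation}\label{g}
\partial_x\log\|\psi\|=g_++g_-,\qquad\partial_t\log\|\psi\|=g_+-g_-,\qquad
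g_\pm=\frac q4e^{\pm\tau}\sin\alpha\;\bm n\cdot\bm e_\pm .
\end{equation}

\paragraph{Growth in time.}
Extend $\psi_\pm$ to $t>0$, normalize them by $\|\psi_\pm(0,0)\|=1$, and put
$\Lambda^\pm_t=t^{-1}\log\|\psi_\pm(0,t)\|$. By (\ref{g}), $|\Lambda_t^\pm|\le\eta/2$. Since
$\det(\psi_+,\psi_-)$ is constant, $\Lambda_t^++\Lambda_t^-\ge-o(1)$.

Let $f_t(v)$ be $t^{-1}$ times the logarithm of the norm of the transport matrix from $(vt,0)$ to
$(0,t)$. As a function of $\lambda$ it is nonnegative, subharmonic, and locally bounded uniformly in $t$.
For $v=\pm1$ the path is a light ray, and (\ref{g}) gives
\begin{equation}\label{cone}
f_t(\pm1)\le\tfrac q2e^{\mp\tau}\sin\alpha .
\end{equation}
By (i), the unit vectors along $\psi_\pm(vt,0)$ form a basis whose determinant has modulus $e^{o(t)}$.
Applying the transport matrix to them, we find that almost surely, for almost every $\lambda$,
\begin{equation}\label{max}
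f_t(v)=\max(\Lambda_t^+-\gamma v,\ \Lambda_t^-+\gamma v)+o(1).
\end{equation}

Fix such a sample and any sequence $t\to\infty$. By (ii), along a subsequence $f_t(v)$ converges to a
subharmonic function $f(v)$ for every rational $v$. On a compact subset of the open strip $\gamma$ is
bounded below, so for large $|v|$ a single term wins in (\ref{max}). Hence $\Lambda^\pm_t\to\Lambda^\pm$
almost everywhere, and locally $\Lambda^\pm+C\gamma$ are bounded subharmonic functions for large $C$.
Set $h=(\Lambda^++\Lambda^-)/2\ge0$ and $X=(\Lambda^+-\Lambda^-)/2\gamma$, so that
$f(v)=h+\gamma|X-v|$.

We apply (iii) after adding a large multiple of $\gamma$ to both terms of the maximum. Since
$\Delta f(v)\ge0$, we obtain $\Delta\Lambda^+\ge v\Delta\gamma$ on $\{X>v\}$ and
$\Delta\Lambda^-\ge-v\Delta\gamma$ on $\{X<v\}$. Cutting the range of $X$ into intervals of vanishing
width gives the inequalities between measures
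\begin{equation}\label{ineq}
\Delta\Lambda^+\ge X\Delta\gamma,\qquad\Delta\Lambda^-\ge-X\Delta\gamma .
\end{equation}
Their sum shows that $h$ is subharmonic. By (\ref{cone}), $0\le h\le\frac q2e^{-|\tau|}\sin\alpha$, so
$h=0$ by the maximum principle. Thus (\ref{ineq}) are equalities, and $\Lambda=\Lambda^+=\gamma X$ satisfies
\begin{equation}\label{bvp}
\Delta\Lambda=\frac\Lambda\gamma\,\Delta\gamma,\qquad|\Lambda\mp\gamma|\le\tfrac q2e^{\mp\tau}\sin\alpha .
\end{equation}
Locally $C\gamma\pm\Lambda$ are both subharmonic, hence upper semicontinuous, and their sum is continuous.
So $\Lambda$ is continuous.

Suppose that a continuous $d$ obeys $\Delta d=(d/\gamma)\Delta\gamma$ and $d\le Ce^{-|\tau|}\sin\alpha$.
It is subharmonic where it is positive, so $d\le0$. Applied to the difference of two solutions, this shows
that (\ref{bvp}) has only one solution. Applied to $\pm\Lambda-\gamma$, it shows that $|X|\le1$. The limit
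$\Lambda$ therefore depends neither on the subsequence nor on the sample. By bounded convergence,
$\langle\Lambda_t^+\rangle\to\Lambda$ in $L^1_{\rm loc}$.

\paragraph{Coherence factor.}
Take $\psi=\psi_+$ in (\ref{g}). In a finite time $\log\|\psi_+\|$ changes by an amount bounded uniformly
in $x$. Hence $\langle g_++g_-\rangle=\gamma$ at every time. Since $\gamma\ge\eta/2-C$ and
$\bm n\cdot\bm e_-\le1$, this implies
\begin{equation}
\langle1-\bm n\cdot\bm e_+\rangle\le\epsilon\equiv\frac{4Ce^{-\tau}}{q\sin\alpha}\qquad\text{for all }t .
\end{equation}
Now $\bm e_+\cdot\bm e_-=\cos\phi$, so
$|\langle\bm n\cdot\bm e_-\rangle-\langle\cos\phi\rangle|\le\langle|\bm n-\bm e_+|\rangle\le\sqrt{2\epsilon}$.
Also, $\gamma-\langle\Lambda_t^+\rangle$ is the time average of $2\langle g_-\rangle$. Therefore
\begin{equation}
\Big|\frac{2e^\tau}{q\sin\alpha}\big(\gamma-\langle\Lambda_t^+\rangle\big)
-\frac1t\int_0^t\dd t'\,\langle\cos\phi\rangle\Big|\le\sqrt{2\epsilon}.
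\end{equation}
We let $t\to\infty$ and then $\tau\to\infty$. This proves that the limit (\ref{Cdef}) exists, and that
$d=\gamma-\Lambda$ satisfies
\begin{equation}\label{tail}
e^\tau d\to\tfrac q2\,\Cb\sin\alpha,\qquad\tau\to+\infty .
\end{equation}

\paragraph{Variational form.}
Equation~(\ref{bvp}) says that $\nabla\cdot(\gamma^2\nabla X)=0$ in the weak sense. Test functions need not
vanish at the edges: since $\gamma\le\eta/2$, a cutoff at distance $\delta$ from them costs an energy
$O(\delta)$ on bounded ranges of $\tau$. Testing with $(X\mp1)\varrho^2$, where $\varrho(\tau)$ is a cutoff, gives
$\int\varrho^2\gamma^2|\nabla X|^2\le4\int\varrho'^2(\Lambda\mp\gamma)^2$. By (\ref{bvp}), $\E[X]$ is then finite.
For any admissible $V$ of finite energy, $V-X$ can be cut off at large $|\tau|$ at vanishing cost. Hence
$\int\gamma^2\nabla X\cdot\nabla(V-X)=0$, and $X$ is the minimizer.

Now take $V=V(\tau)$ with $V'=2\varrho(\tau-\tau_0)$, where $\varrho$ has compact support and unit integral. Then
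\begin{equation}\label{flux}
\E[X]=2\int\varrho\,\gamma^2\partial_\tau X=2\int\varrho\,(d\,\partial_\tau\gamma-\gamma\,\partial_\tau d).
\end{equation}
On a window of fixed length around $\tau_0$, the functions $e^{-\tau_0}\gamma$ and $e^{\tau_0}d$ are uniformly
bounded, nonnegative and subharmonic, and they vanish at the edges. By Caccioppoli's inequality their gradients
are bounded in $L^2$. As $\tau_0\to\infty$ the functions converge in $L^2$, by (\ref{est}) and (\ref{tail}), and so
their gradients converge weakly. We may thus insert $\gamma\simeq\frac q4e^\tau\sin\alpha$ and (\ref{tail}) in
(\ref{flux}). This gives $\E[X]=\pi q^2\Cb/4$, which is (\ref{var}).

\section{The limit of weak tunneling}\label{AC}

By (\ref{est}), $\gamma/q^2\to\gamma_0=\frac14|\sinh(\tau+i\alpha)|^2F_2(a)$ as $q\to0$. We first solve
$\nabla\cdot(\gamma_0^2\nabla X_0)=0$, with $X_0$ odd in $\tau$ and symmetric about $\alpha=\pi/2$.

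The conformal map $\sinh(\tau+i\alpha)=e^{l+ia}$ sends the region $\tau>0$, $\alpha<\pi/2$ onto
$l\in\mathbb R$, $0<a<\pi/2$. On the boundary $a=\pi/2$, the part $l<0$ is the line $\tau=0$, and the part $l>0$
is the line $\alpha=\pi/2$. The functions $F_p$ satisfy
\begin{equation}
F_p''+p^2F_p=\frac{2}{a^2}F_p,\qquad F_p'+\frac1aF_p=p\sin pa .
\end{equation}
Therefore $Y=e^{2l}F_2(a)X_0$ must solve $(\partial_l^2+\partial_a^2)Y=2Y/a^2$, with the following conditions at $a=\pi/2$:
\begin{equation}\label{mixed}
Y=0\quad(l<0),\qquad(\partial_a+1/a)Y=0\quad(l>0).
\end{equation}
The nonzero roots of $F_p(\pi/2)$ are $p=\pm p_n$, where $p_n=2x_n/\pi=2n+1+O(1/n)$ and $p_1>5/2$. The product
expansions of $\sin x$ and $\sin x-x\cos x$ give
\begin{equation}\label{fact}
\frac{p\sin(\pi p/2)}{F_p(\pi/2)}=\frac6\pi\,G(p)G(-p),\qquad G(p)=\prod_{n\ge1}\frac{1+p/2n}{1+p/p_n}.
\end{equation}
Comparison with $\Gamma(\frac32+\frac p2)/\Gamma(1+\frac p2)$ shows that $|G(p)|\asymp|p|^{1/2}$ at large $|p|$, away
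from the negative axis. The solution is
\begin{equation}
Y=\int_{\Re p=5/2}\frac{\dd p}{2\pi i}\;e^{pl}\,\frac{G(2)}{(p-2)G(p)}\,\frac{F_p(a)}{F_p(\pi/2)} .
\end{equation}
Indeed, at $a=\pi/2$ the integrand has no pole to the right of the contour, so $Y=0$ for $l<0$. By (\ref{fact}),
$(\partial_a+1/a)Y$ is proportional to the transform of $G(-p)/(p-2)$. This has no pole to the left of the contour,
so the second condition in (\ref{mixed}) also holds. At $l=0$, $a=\pi/2$ there is a square-root singularity, which has
finite energy. For $l\to-\infty$ one has $X_0=O(e^{l/2})$.

For $l\to+\infty$ we collect the poles at $p=2,-2,-4,\dots$; those at $-p_n$ are cancelled by $1/G$. Since $F_{-2}=F_2$,
\begin{equation}
X_0=1-b\,e^{-4l}+O(e^{-6l}),\qquad
b=\frac{G(2)}{4G'(-2)}=\lim_{N\to\infty}\frac{N(N+1)}2\prod_{n=1}^N\frac{p_n-2}{p_n+2},
\end{equation}
which is the product in (\ref{weak}). Using $\int_0^{\pi/2}F_2^2\,\dd a=\pi/4$, the flux of $\gamma_0^2\nabla X_0$ along the
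whole strip is $\pi b/8$. The energy is twice the flux, $\E_0=\int\gamma_0^2|\nabla X_0|^2=\pi b/4$.

It remains to justify the limit. We use $V=X_0$ in (\ref{var}) and $\bm j=2\gamma_0^2\nabla X_0/\E_0$ in (\ref{Thomson}).
By (\ref{est}), $\gamma^2/q^4\le C\gamma_0^2$ and $q^4/\gamma^2\le C(1+q^2\cosh^2\tau)/\gamma_0^2$. Moreover
$\gamma_0^2|\nabla X_0|^2=O(e^{-4|\tau|})$ at large $|\tau|$. Dominated convergence thus applies to both bounds, and both give
$\E[X]/q^4\to\E_0$. By (\ref{var}), $\Cb/q^2\to b$.

\end{document}
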